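\documentclass{article}
\usepackage{amssymb,amsmath}

\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}

\begin{document}

\title{Small time asymptotics for stochastic evolution equations: a sharp criterion and the case of space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a stochastic evolution equation in a separable Banach space, with an arbitrary strongly continuous semigroup, a measurable drift and a diffusion function that is locally Lipschitz in operator norm. Assuming that the associated stochastic convolutions have continuous versions, we prove that a small time large deviation principle holds if and only if the diffusion operator is compact at every reachable point. This removes both extra assumptions from a theorem of Jegaraj~\cite{Je} and extends it to Banach spaces and to noise that is not of trace class. For the heat equation with multiplicative space-time white noise we prove that no such principle holds in the state space, but that one holds in a negative Sobolev space, with a homogenized rate function. The Laplacian contributes to this rate function and Varadhan's formula can fail.
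\end{abstract}

\section{Introduction}

The subject of this paper is the behaviour as $\epsilon\to0$ of the trajectories $(X_x(\epsilon t))_{t\in[0,1]}$, where $X_x$ is a mild solution, in a separable Banach space $E$, of
\begin{equation}\label{see}
dX(t)=(AX(t)+F(t,X(t)))\,dt+G(X(t))\,dW(t),\qquad X(0)=x.
\end{equation}
Here $A$ generates a strongly continuous semigroup $(S(t))_{t\ge0}$ and $W$ is a cylindrical Wiener process on a Hilbert space $U$.

Jegaraj~\cite{Je} proved a large deviation principle for these trajectories when $E$ is a Hilbert space, $F$ is Lipschitz and $G$ is Lipschitz in Hilbert-Schmidt norm. His upper bound has two further assumptions. The first, (A1), is that $G$ can be approximated in Hilbert-Schmidt norm, uniformly on bounded sets, using finitely many coordinates of the noise. The second, (A2), is that the maps $t\mapsto S(\epsilon t)$ are equicontinuous in operator norm away from $t=0$; it excludes wave and transport equations. He also explained why his method does not readily extend to Banach spaces.

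We remove (A1) and (A2), pass to Banach spaces, and replace the Hilbert-Schmidt condition by a compactness condition on $G$ that is necessary as well as sufficient. We then solve the small time problem for the heat equation on the circle with bounded multiplicative space-time white noise, where compactness fails. There the answer is of a different kind. Optimal trajectories may oscillate on the spatial scale $\epsilon^{1/2}$, and the drift is no longer negligible.

The finite dimensional theory is due to Varadhan~\cite{Va}. Fang and Zhang~\cite{FZ} treated Ornstein-Uhlenbeck processes with unbounded linear drift. Zhang~\cite{Zh} treated multiplicative noise, in an enlarged Hilbert space, by proving exponential equivalence with the equation without drift. His method has been applied to many equations, for example in~\cite{XZ}. The most general results of this type that we know are those of Li, Liu and Xie~\cite{LLX} and Kumar and Mohan~\cite{KM}. They allow a nonlinear leading operator, which we do not, but they require a coercive drift and a Hilbert-Schmidt diffusion function that is also $\gamma$-radonifying into the energy space. Under our assumptions the equation without drift may have no $E$-valued solution. The small noise problem, in which the semigroup does not depend on $\epsilon$, is well understood in Banach spaces and for white noise~\cite{Pe,SBD,ST}.

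For multiplicative white noise, Lin and Tsai~\cite{LT} obtained short time large deviations of the KPZ equation at one point, with speed $\epsilon^{-1/2}$, and Ebina~\cite{Eb} studied averages over growing intervals on a fixed time horizon. The work closest to our white noise results is that of Schorlepp, Sasorov and Meerson~\cite{SSM}. Using the formal optimal fluctuation method and numerics, they found spatially non-uniform optimal paths for the averaged height of a KPZ interface on a large ring. We know of no earlier small time principle for the whole profile with multiplicative white noise.

We reduce both problems to controlled equations, as in the work of Budhiraja and Dupuis~\cite{BD} and Salins~\cite{Sa}. Our controls come from F\"ollmer's construction~\cite{Fo,Le}, so we need neither uniqueness of solutions nor exponential tail estimates.

Section~\ref{s2} states the results. Sections~\ref{s3} to~\ref{s7} deal with equation~(\ref{see}), and Sections~\ref{s8} and~\ref{s9} with white noise.

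\section{Problem formulation and results}\label{s2}

Let $(E,|\cdot|)$ be a real separable Banach space, paired with its dual by $\langle\cdot,\cdot\rangle$, and let $(U,\langle\cdot,\cdot\rangle_U)$ be a real separable Hilbert space. We write $\|\cdot\|$ for operator norms, $\|\cdot\|_\infty$ for supremum norms and $\|\cdot\|_2$ for the norm of $L^2([0,1];U)$. The open ball with centre $u$ and radius $\delta$ is $B(u,\delta)$. Put $M:=\sup_{t\le1}\|S(t)\|$. A \emph{basis} is a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,1]},P)$ satisfying the usual conditions, together with a cylindrical $(\mathcal F_t)$-Wiener process $W$ on $U$.

Our standing assumptions on equation~(\ref{see}) are the following.

(\textbf{H1}) $F:[0,1]\times E\to E$ is Borel measurable, and for each $R>0$ there is $\nu_R\in L^1(0,1)$ such that $|F(t,y)|\le\nu_R(t)$ whenever $|y|\le R$.

(\textbf{H2}) $G:E\to L(U,E)$, and there are constants $\Lambda$ and $\Lambda_R$, $R>0$, such that
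\[
\|G(y)\|\le\Lambda(1+|y|),\qquad \|G(y)-G(y')\|\le\Lambda_R|y-y'|\quad\text{for }|y|,|y'|\le R.
\]

(\textbf{H3}) For every bounded predictable $E$-valued process $Y$, on any basis, there is a continuous $E$-valued process $Z_Y$ such that, for each $t\in[0,1]$ and $e\in E^*$,
\begin{equation}\label{conv}
\langle Z_Y(t),e\rangle=\int_0^t\langle G(Y(s))^*S(t-s)^*e,\,dW(s)\rangle_U\quad\text{a.s.}
\end{equation}

Assumption (H3) says only that stochastic convolutions have continuous versions. It involves no estimate and no condition on the geometry of $E$. A sufficient condition is given in Lemma~\ref{fact} in the appendix.

A \emph{solution} of~(\ref{see}) is a continuous adapted $E$-valued process $X_x$, on some basis, such that
\[
X_x(t)-S(t)x-\int_0^tS(t-s)F(s,X_x(s))\,ds
\]
satisfies~(\ref{conv}) in place of $Z_Y(t)$, with $Y=X_x$. For each initial value under consideration we suppose that a solution on $[0,1]$ is given. It need not be unique. Set $X^\epsilon_x(t):=X_x(\epsilon t)$ for $t\in[0,1]$ and $\epsilon\in(0,1]$, and let $\mu_x^\epsilon$ be the law of $X^\epsilon_x$ on $C([0,1];E)$.

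A \emph{rate function} on a Polish space is a lower semicontinuous function $\I$ with values in $[0,\infty]$. It is \emph{good} if the level sets $\{\I\le r\}$, $r<\infty$, are compact. A family $(\mu^\epsilon)$ satisfies the large deviation principle with rate function $\I$ if
\[
\liminf_{\epsilon\to0}\epsilon\ln\mu^\epsilon(O)\ge-\inf_O\I,\qquad
\limsup_{\epsilon\to0}\epsilon\ln\mu^\epsilon(C)\le-\inf_C\I
\]
for all open $O$ and closed $C$.

For $\phi\in L^2([0,1];U)$ let $z_x^\phi$ be the continuous solution of
\[
z_x^\phi(t)=x+\int_0^tG(z_x^\phi(s))\phi(s)\,ds,
\]
and, with $\inf\emptyset=\infty$, set
\begin{equation}\label{rate}
\I_x(u):=\inf\{\tfrac12\|\phi\|_2^2:\ u=z^\phi_x\}.
\end{equation}
The set of points reachable from $x$ is $\mathcal R_x:=\{z_x^\phi(1):\phi\in L^2([0,1];U)\}$. It contains every $z^\phi_x(t)$, since the control can be switched off at time $t$. Our criterion is

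(\textbf{C}$_x$) the operator $G(y):U\to E$ is compact for every $y\in\mathcal R_x$.

\begin{thm}\label{t1}
\begin{enumerate}
\item The function $z^\phi_x$ exists, is unique, and satisfies $1+\|z_x^\phi\|_\infty\le(1+|x|)\exp(\Lambda\|\phi\|_2)$.
\item If (C$_x$) holds, the level sets of $\I_x$ are compact.
\item If the level sets of $\I_x$ are totally bounded, (C$_x$) holds.
\end{enumerate}
\end{thm}

The next three theorems are our main results on equation~(\ref{see}).

\begin{thm}\label{t2}
Let $K\subset E$ be compact, $\phi\in L^2([0,1];U)$ and $\delta,\gamma>0$. For all sufficiently small $\epsilon$,
\[
\inf_{x\in K}P\{\|X_x^\epsilon-z_x^\phi\|_\infty<\delta\}\ge\exp\left(-\frac{\frac12\|\phi\|_2^2+\gamma}{\epsilon}\right).
\]
\end{thm}

\begin{thm}\label{t3}
Let $K\subset E$ be compact and suppose that (C$_x$) holds for each $x\in K$. Let $r,\delta,\gamma>0$. For all sufficiently small $\epsilon$,
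\[
\sup_{x\in K}P\{\dist(X_x^\epsilon,\{\I_x\le r\})\ge\delta\}\le\exp\left(-\frac{r-\gamma}{\epsilon}\right).
\]
\end{thm}

\begin{thm}\label{t4}
For $x\in E$ the following are equivalent:
\begin{enumerate}
\item[(a)] $(\mu_x^\epsilon)$ satisfies the large deviation principle on $C([0,1];E)$ with some rate function, good or not;
\item[(b)] it does so with the good rate function $\I_x$;
\item[(c)] (C$_x$) holds.
\end{enumerate}
\end{thm}

In particular the main results of~\cite{Je} are true without (A1) and (A2).

\begin{cor}\label{c5}
Let $E$ be a Hilbert space, let $S$ be any strongly continuous semigroup, let $F$ satisfy (H1) and let $G$ be a Lipschitz function into the Hilbert-Schmidt operators $L_2(U,E)$. Then the bounds of Theorems~\ref{t2} and~\ref{t3} hold for every compact $K$, and $(\mu^\epsilon_x)$ satisfies the large deviation principle with good rate function $\I_x$.
\end{cor}
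\textbf{Proof.} (H2) is clear, (H3) follows from Lemma~\ref{fact}, and Hilbert-Schmidt operators are compact.\qed

For an example in a Banach space, let $\T:=\R/\mathbb Z$, $E=C(\T)$, $A=\partial_\xi^2$ and $G(y)v=\sigma(y)\,Tv$, where $T\in L(U,E)$ and $\sigma:\R\to\R$ is Lipschitz and has no zeros. We check (H3) in the appendix. Condition (C$_x$) says that $T$ is compact. By the Arzel\`a-Ascoli theorem, the principle therefore holds in the supremum norm exactly when the noise covariance $\langle T^*\delta_\xi,T^*\delta_{\xi'}\rangle_U$ is continuous on $\T^2$. The noise itself need not be continuous in space.

\medskip

We turn to space-time white noise. Take $U=L^2(\T)$ and consider
\begin{equation}\label{she}
\partial_tX=\partial_\xi^2X+f(X)+\sigma(X)\dot W,\qquad X(0)=x\in C(\T).
\end{equation}
We assume that, for some $\Gamma,\lambda>0$, the function $\sigma$ is $\lambda$-Lipschitz with $|\sigma|\le\Gamma$, and $f$ is Borel with $|f(w)|\le\lambda(1+|w|)$. Let $X_x$ be a jointly continuous mild solution. One exists if $f$ is Lipschitz~\cite[Chapter 3]{Wa}. We keep the notation $X_x^\epsilon$ and $\mu^\epsilon_x$.

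The rate function is defined through a cell problem. Let $\mathcal P$ be the set of locally square integrable functions $\psi(t,y)$ on $[0,1]\times\R$ that are periodic in $y$, with any period. A bar denotes the average in $y$ over a period. For $a\in\R$ and $\psi\in\mathcal P$ let $w=w^{a,\psi}$ be the periodic solution of
\begin{equation}\label{cell}
\partial_tw=\partial_y^2w+\sigma(w)\psi,\qquad w(0,\cdot)=a.
\end{equation}
Its mean velocity and its cost are
\[
m(a,\psi):=\overline{\sigma(w)\psi}=\frac{d\overline w}{dt}\in L^2(0,1),\qquad c(\psi):=\frac12\int_0^1\overline{\psi^2}\,dt.
\]
For $\theta,v\in L^2(0,1)$, with $(\cdot,\cdot)$ denoting $L^2$ inner products, set
\[
\mathcal H(a,\theta):=\sup_{\psi\in\mathcal P}\{(\theta,m(a,\psi))-c(\psi)\},\qquad
\Psi(a,v):=\sup_{\theta}\{(\theta,v)-\mathcal H(a,\theta)\}.
\]
Optimizing over all periods is familiar from nonconvex homogenization~\cite{Mu}. Let $\LL:=L^2([0,1]\times\T)$ and $\X:=C([0,1];H^{-1}(\T))$. For $g\in\LL$ put $u_g(t):=x+\int_0^tg(s)\,ds$ and
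\[
\J_x(u_g):=\int_\T\Psi(x(\xi),g(\cdot,\xi))\,d\xi.
\]
Set $\J_x:=\infty$ on the rest of $\X$.

\begin{thm}\label{t6}
For equation~(\ref{she}):
\begin{enumerate}
\item $(\mu_x^\epsilon)$ satisfies the large deviation principle on $\X$ with good rate function $\J_x$;
\item if $\sigma\circ x$ is not identically zero, there is no rate function with which $(\mu^\epsilon_x)$ satisfies the large deviation principle on $C([0,1];L^2(\T))$ or on $C([0,1];C(\T))$.
\end{enumerate}
\end{thm}

When $\sigma>0$, the usual formula~(\ref{rate}) reads
\[
\I_x(u_g)=\frac12\int_0^1\!\!\int_\T\frac{g^2}{\sigma(u_g)^2}\,d\xi\,dt,
\]
with $\I_x=\infty$ elsewhere. Controls $\psi$ that do not depend on $y$ show that $\J_x\le\I_x$. If the drift were negligible, one would expect $\J_x$ to be the lower semicontinuous convex envelope of $\I_x$. For large $k$, the next theorem shows that it is not.

\begin{thm}\label{t7}
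Let $k\ge3$, $a=\mathrm e^{-k}$, $x\equiv a$ and $\sigma(w)=\max\{w(1-w),\,a(1-a)\}$. On the closed half-space $C:=\{u\in\X:\int_\T u(1)\,d\xi\ge\frac12\}$, both $\I_x$ and its lower semicontinuous convex envelope are at least $k^2/64$. However,
\[
\liminf_{\epsilon\to0}\epsilon\ln P\left\{\int_\T X_x(\epsilon,\xi)\,d\xi\ge\frac12\right\}\ge-1700\,k.
\]
\end{thm}

The number $2\inf_C\I_x$ is the squared intrinsic distance from $x$ to the set of profiles with mean at least $\frac12$. Thus Varadhan's formula fails, by an arbitrarily large factor, for a diffusion function that is Lipschitz, bounded and bounded away from zero.

\section{The rate function}\label{s3}

This section proves Theorem~\ref{t1}. Part (1) follows from the contraction mapping theorem on short intervals and from Gronwall's lemma, which gives the stated bound and hence global existence.

For the rest we use a stability lemma, which will also serve for the lower and upper bounds. For $\epsilon\in[0,1]$ define the \emph{defect}
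\[
\Delta_x^\epsilon(u,\phi)(t):=u(t)-S(\epsilon t)x-\int_0^tS(\epsilon(t-s))G(u(s))\phi(s)\,ds.
\]

\begin{lem}\label{stab}
Let $\epsilon_n\to0$ in $[0,1]$, $x_n\to x$ in $E$ and $\phi_n\to\phi$ weakly in $L^2([0,1];U)$. Let $\tau_n\in[0,1]$ and $u_n\in C([0,1];E)$ satisfy
\[
\sup_n\sup_{t\le\tau_n}|u_n(t)|<\infty,\qquad\sup_{t\le\tau_n}|\Delta^{\epsilon_n}_{x_n}(u_n,\phi_n)(t)|\to0.
\]
If $\phi_n=\phi$ for all $n$, or if (C$_x$) holds, then $\sup_{t\le\tau_n}|u_n(t)-z_x^\phi(t)|\to0$.
\end{lem}
\textbf{Proof.} Write $z=z_x^\phi$ and
\[
b_n(t):=\int_0^t(S(\epsilon_n(t-s))-I)G(z(s))\phi_n(s)\,ds+\int_0^tG(z(s))(\phi_n(s)-\phi(s))\,ds.
\]
We claim that $\|b_n\|_\infty\to0$. If $\phi_n=\phi$, then
\[
\|b_n\|_\infty\le\int_0^1\sup_{r\le\epsilon_n}|(S(r)-I)G(z(s))\phi(s)|\,ds,
\]
and dominated convergence applies.

Suppose instead that (C$_x$) holds. Then $s\mapsto G(z(s))$ is a norm continuous path of compact operators. Hence the closed convex hull $K_0$ of $\{G(z(s))v:s\in[0,1],\,|v|_U\le1\}$ is compact. Since $S(r)\to I$ uniformly on $K_0$, the first integral in $b_n$ tends to zero uniformly. The functions $\int_0^\cdot G(z(s))\psi(s)\,ds$ with $\|\psi\|_2\le1$ are equicontinuous and take values in $K_0$. By the Arzel\`a-Ascoli theorem, the linear map sending $\psi$ to this function is compact. So the second integral also tends to zero uniformly, and the claim is proved.

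Let $R$ bound $|z|$ and each $|u_n|$ on $[0,\tau_n]$. For $t\le\tau_n$,
\begin{align*}
|u_n(t)-z(t)|\le{}&|\Delta^{\epsilon_n}_{x_n}(u_n,\phi_n)(t)|+|S(\epsilon_nt)x_n-x|+|b_n(t)|\\
&+M\Lambda_R\int_0^t|\phi_n(s)|_U\,|u_n(s)-z(s)|\,ds.
\end{align*}
The first three terms tend to zero uniformly and $\|\phi_n\|_2$ is bounded. Gronwall's lemma finishes the proof.\qed

\textbf{Proof of Theorem~\ref{t1}(2).} A sequence in $\{\I_x\le r\}$ has the form $z_x^{\phi_n}$ with $\frac12\|\phi_n\|_2^2\le r+\frac1n$. Along a subsequence $\phi_n\to\phi$ weakly, with $\frac12\|\phi\|_2^2\le r$. Lemma~\ref{stab}, with $\epsilon_n=0$ and $\tau_n=1$, gives $z_x^{\phi_n}\to z_x^\phi$.\qed

\textbf{Proof of Theorem~\ref{t1}(3).} Let $y=z_x^\phi(1)$. For $s\in(0,1]$ and $|v|_U\le1$, let $\psi(t)$ equal $2\phi(2t)$ on $[0,\frac12]$ and $2sv$ on $(\frac12,1]$. Then $\I_x(z^\psi_x)\le\|\phi\|_2^2+1$ and $z_x^\psi(\frac12)=y$. By (H2),
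\[
|s^{-1}(z^\psi_x(1)-y)-G(y)v|\le C_1s,
\]
with $C_1$ independent of $s$ and $v$. For fixed $s$ the points $s^{-1}(z_x^\psi(1)-y)$ form a totally bounded set. Since $s$ is arbitrary, the image of the unit ball under $G(y)$ is totally bounded.\qed

\section{Reducing the problem to deterministic equations}\label{s4}

We first show that the qualitative assumption (H3) implies a uniform estimate.

\begin{lem}\label{glue}
For $R,\delta>0$,
\[
\lim_{\epsilon\to0}\ \sup P\Big\{\sup_{t\le\epsilon}|Z_Y(t)|>\delta\Big\}=0,
\]
where the outer supremum is over all bases and all predictable $Y$ with $|Y|\le R$.
\end{lem}
\textbf{Proof.} Otherwise there are $p>0$, numbers $\epsilon_n>0$ with $\sum_n\epsilon_n<1$, and bases carrying processes $W_n$ and $Y_n$, with $|Y_n|\le R$, such that
\begin{equation}\label{bad}
P_n\Big\{\sup_{t\le\epsilon_n}|Z_{Y_n}(t)|>\delta\Big\}\ge p\quad\text{for all }n.
\end{equation}
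Put $t_n:=\sum_{j<n}\epsilon_j$ and $t_\infty:=\lim t_n$. We run these bases one after another on their product. On $(t_n,t_{n+1}]$ the filtration reveals the $n$th factor up to time $t-t_n$, the increments of $W$ are those of $W_n(\cdot-t_n)$, and $Y(t):=Y_n(t-t_n)$. Each coordinate of $W$ extends to $t_\infty$ by martingale convergence. After $t_\infty$ we use one further independent Wiener process. We put $Y=0$ at all remaining times. After the usual augmentation this is a basis with a bounded predictable process $Y$.

Apply~(\ref{conv}) at time $t_n+t$ with the functional $e$, and at time $t_n$ with $S(t)^*e$, and subtract. Countably many functionals separate the points of $E$, and the processes are continuous. Hence, almost surely,
\[
Z_{Y_n}(t)=Z_Y(t_n+t)-S(t)Z_Y(t_n)\quad\text{for all }n\text{ and }t\le\epsilon_n.
\]
Both terms on the right converge to $Z_Y(t_\infty)$, uniformly in $t\le\epsilon_n$. This contradicts~(\ref{bad}).\qed

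Suppose that $Q\ll P$ is a probability measure, that $h$ is a predictable $U$-valued process with $\|h\|_2<\infty$ $Q$-a.s., and that $\tilde W:=W-\int_0^\cdot h\,ds$ is a cylindrical $(\mathcal F_t)$-Wiener process under $Q$. Setting $\phi(t):=\epsilon h(\epsilon t)$ for $t\in[0,1]$, we call $(Q,\phi)$ an \emph{$\epsilon$-tilt}. If $k$ is predictable and $\|k\|_2$ is bounded by a constant, then
\begin{equation}\label{shift}
\int_0^1\langle k,dW\rangle_U=\int_0^1\langle k,d\tilde W\rangle_U+\int_0^1\langle k,h\rangle_U\,ds\quad Q\text{-a.s.}
\end{equation}
This is clear for elementary $k$. It extends by approximation, since convergence in $P$-probability implies convergence in $Q$-probability. The following known facts are proved in the appendix.

\begin{lem}\label{tilt}
Let $\epsilon\in(0,1]$.
\begin{enumerate}
\item If $0<r'<r$ and $\D$ is an event with $P(\D)\ge\mathrm e^{-r'/\epsilon}$, there is an $\epsilon$-tilt $(Q,\phi)$ such that
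\[
Q(\D\cap\{\tfrac12\|\phi\|_2^2\le r\})\ge1-r'/r.
\]
\item For each deterministic $\phi\in L^2([0,1];U)$ there is an $\epsilon$-tilt $(Q,\phi)$ such that, for all events $\D$ and all $\gamma>0$,
\[
P(\D)\ge\left(Q(\D)-\frac{\epsilon\|\phi\|_2^2}{\gamma^2}\right)\exp\left(-\frac{\frac12\|\phi\|_2^2+\gamma}{\epsilon}\right).
\]
\end{enumerate}
\end{lem}

Under any tilt the solution has a small defect until it leaves a ball.

\begin{lem}\label{defect}
For each $R>0$ there is a function $\eta_R$, with $\eta_R(\epsilon)\to0$ as $\epsilon\to0$, with the following property. If $|x|<R$, $(Q,\phi)$ is an $\epsilon$-tilt and $\tau:=1\wedge\inf\{t:|X_x^\epsilon(t)|\ge R\}$, then
\[
Q\Big\{\sup_{t\le\tau}|\Delta_x^\epsilon(X_x^\epsilon,\phi)(t)|>\eta_R(\epsilon)\Big\}\le\eta_R(\epsilon).
\]
\end{lem}
\textbf{Proof.} Let $Y(s):=X_x(s\wedge\epsilon\tau)$. Let $\tilde Z_Y$ be the process given by (H3) on the $Q$-completed basis with Wiener process $\tilde W$. On $\{t\le\tau\}$, the local property of It\^o integrals lets us replace $X_x$ by $Y$ in the stochastic term of the equation for $\langle X_x(\epsilon t),e\rangle$. By~(\ref{shift}) and a change of the time variable,
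\[
\Delta_x^\epsilon(X_x^\epsilon,\phi)(t)=\int_0^{\epsilon t}S(\epsilon t-s)F(s,X_x(s))\,ds+\tilde Z_Y(\epsilon t).
\]
By separability and continuity, this holds $Q$-a.s.\ for all $t\le\tau$ at once. The integral has norm at most $M\int_0^\epsilon\nu_R\,ds$, and Lemma~\ref{glue} controls the last term.\qed

\begin{pro}\label{select}
Let $\epsilon_n\to0$ and $x_n\to x$. Let $(Q_n,\phi_n)$ be $\epsilon_n$-tilts on the bases of $X_{x_n}$. Let $\D_n$ be events with $\inf_nQ_n(\D_n)>0$ on which $\frac12\|\phi_n\|_2^2\le r$. Suppose that (C$_x$) holds, or that all $\phi_n$ equal one deterministic function. Then, along a subsequence, there are $\omega_n\in\D_n$ such that $\phi_n(\omega_n)$ has a weak limit $\phi$ with $\frac12\|\phi\|_2^2\le r$, and
\[
\|X^{\epsilon_n}_{x_n}(\omega_n)-z^\phi_{x_n}\|_\infty\to0.
\]
\end{pro}
\textbf{Proof.} Take $R:=(1+\sup_n|x_n|)\exp(\Lambda\sqrt{2r})$. For large $n$ we can choose $\omega_n\in\D_n$ outside the exceptional event of Lemma~\ref{defect}. Write $u_n$ and $\tau_n$ for the values of $X^{\epsilon_n}_{x_n}$ and $\tau$ at $\omega_n$. Pass to a subsequence along which $\phi_n(\omega_n)\to\phi$ weakly.

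Lemma~\ref{stab} gives $\sup_{t\le\tau_n}|u_n(t)-z_x^\phi(t)|\to0$. Now $\|z_x^\phi\|_\infty\le R-1$, while $|u_n(\tau_n)|=R$ if $\tau_n<1$. Hence $\tau_n=1$ for large $n$. Finally $z_{x_n}^\phi\to z_x^\phi$, by Lemma~\ref{stab} with $\epsilon_n=0$.\qed

\section{The lower bound}\label{s5}

\textbf{Proof of Theorem~\ref{t2}.} Let $(Q_x^\epsilon,\phi)$ be the tilt of Lemma~\ref{tilt}(2). We claim that
\[
\sup_{x\in K}Q^\epsilon_x\{\|X_x^\epsilon-z^\phi_x\|_\infty\ge\delta\}\to0\quad\text{as }\epsilon\to0.
\]
Otherwise these probabilities are bounded away from zero along some $\epsilon_n\to0$ and $x_n\to x\in K$, which contradicts Proposition~\ref{select}.

Now apply Lemma~\ref{tilt}(2), with $\gamma/2$ in place of $\gamma$, to the complementary event. For small $\epsilon$ the first factor in that bound is at least $\frac12\ge\mathrm e^{-\gamma/(2\epsilon)}$, uniformly in $x\in K$.\qed

\section{The upper bound}\label{s6}

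\textbf{Proof of Theorem~\ref{t3}.} We may assume $\gamma<r$. If the assertion fails, there are $\epsilon_n\to0$ and $x_n\to x$ in $K$ such that the events
\[
\D_n:=\{\dist(X_{x_n}^{\epsilon_n},\{\I_{x_n}\le r\})\ge\delta\}
\]
have probability at least $\mathrm e^{-(r-\gamma)/\epsilon_n}$. Lemma~\ref{tilt}(1) provides tilts $(Q_n,\phi_n)$ with $Q_n(\D_n\cap\{\frac12\|\phi_n\|_2^2\le r\})\ge\gamma/r$. By Proposition~\ref{select}, there are $n$, $\omega_n\in\D_n$ and $\phi$ with $\frac12\|\phi\|_2^2\le r$ such that $\|X_{x_n}^{\epsilon_n}(\omega_n)-z_{x_n}^\phi\|_\infty<\delta$. Since $\I_{x_n}(z^\phi_{x_n})\le r$, this contradicts the definition of $\D_n$.\qed

A local upper bound holds with no compactness assumption.

\begin{pro}\label{local}
For all $x\in E$ and $u\in C([0,1];E)$,
\[
\lim_{\delta\to0}\limsup_{\epsilon\to0}\epsilon\ln\mu_x^\epsilon(B(u,\delta))\le-\I_x(u).
\]
\end{pro}
\textbf{Proof.} Suppose that the left side exceeds $-r'$, and let $r>r'$. Choose $\epsilon_n\to0$ with $\mu_x^{\epsilon_n}(B(u,\frac1n))\ge\mathrm e^{-r'/\epsilon_n}$. Apply Lemma~\ref{tilt}(1), and Lemma~\ref{defect} with $R=\|u\|_\infty+|x|+2$. Choosing sample points, we obtain functions $u_n\to u$ and $\phi_n$ with $\frac12\|\phi_n\|_2^2\le r$ and $\|\Delta_x^{\epsilon_n}(u_n,\phi_n)\|_\infty\to0$. We may assume that $\phi_n\to\phi$ weakly.

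For $e\in D(A^*)$ and $s\le1$ we have $\|S(s)^*e-e\|\le Ms\|A^*e\|$. Hence $G(u_n(s))^*S(\epsilon_n(t-s))^*e\to G(u(s))^*e$ in $U$, uniformly in $s\le t$. Passing to the limit in the defect gives
\[
\langle u(t),e\rangle=\langle x,e\rangle+\int_0^t\langle G(u(s))\phi(s),e\rangle\,ds.
\]
Since $D(A^*)$ separates points, $u=z_x^\phi$, and so $\I_x(u)\le r$.\qed

\section{Necessity of compactness}\label{s7}

A large deviation principle does not in general force its rate function to be good. What helps here is that almost every trajectory has infinite rate.

\begin{lem}\label{tb}
Let probability measures $\mu^\epsilon$ on a Polish space satisfy the large deviation upper bound with rate function $\I'$. Suppose that some Borel set $\mathcal N\subset\{\I'=\infty\}$ has $\mu^\epsilon(\mathcal N)=1$ for all $\epsilon$. Then for each $r<\infty$ the set
\[
L_r:=\Big\{u:\ \liminf_{\epsilon\to0}\epsilon\ln\mu^\epsilon(B(u,\delta))\ge-r\text{ for all }\delta>0\Big\}
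\]
is totally bounded.
\end{lem}
\textbf{Proof.} Otherwise there are $\delta>0$ and $u_n\in L_r$ at mutual distances at least $3\delta$. By inner regularity there are $\epsilon_n\to0$ and compact sets $K_n\subset\mathcal N\cap B(u_n,\delta)$ with $\mu^{\epsilon_n}(K_n)\ge\mathrm e^{-(r+1)/\epsilon_n}$. The sets $K_n$ are at mutual distances at least $\delta$, so their union is closed. Since $\I'=\infty$ on this union, the upper bound fails for it.\qed

\textbf{Proof of Theorem~\ref{t4}.} Assume (c). Theorem~\ref{t1}(2) shows that $\I_x$ is good, and Theorem~\ref{t2} gives the lower bound. Theorem~\ref{t3} gives the upper bound, because a closed set disjoint from a compact level set is at positive distance from it. Thus (c) implies (b), and (b) clearly implies (a).

Assume (a), with rate function $\I'$. If $G(x)=0$, then $\mathcal R_x=\{x\}$ and (c) holds. Otherwise choose $e\in D(A^*)$ with $G(x)^*e\ne0$. Test the equation with $A^*e$ and integrate in time. The stochastic Fubini theorem gives
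\begin{align*}
\langle X_x(t),e\rangle=\langle x,e\rangle&+\int_0^t\big(\langle X_x(s),A^*e\rangle+\langle F(s,X_x(s)),e\rangle\big)\,ds\\
&+\int_0^t\langle G(X_x(s))^*e,dW(s)\rangle_U.
\end{align*}
This semimartingale has positive quadratic variation on every interval $[0,\epsilon]$. Hence each $\mu^\epsilon_x$ is carried by the Borel set $\mathcal N$ of paths $u$ for which $\langle u,e\rangle$ has infinite variation. Clearly $\I_x=\infty$ on $\mathcal N$.

The lower bound for $\I'$ and Proposition~\ref{local} show that $\I'\ge\I_x$, so Lemma~\ref{tb} applies. By Theorem~\ref{t2}, $\{\I_x\le r\}\subset L_r$. Theorem~\ref{t1}(3) now gives (c).\qed

\section{Space-time white noise}\label{s8}

This section proves Theorem~\ref{t6}. Now $S$ is the heat semigroup and $G(y)v=\sigma(y)v$. Tilts and defects are defined as before. Identity~(\ref{shift}) and Lemma~\ref{tilt} still apply, since they do not involve the equation.

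We begin with the cell problem. On a fixed circle the heat kernel has $L^2$ norm at most $C_1t^{-1/4}$ for $t\le1$. So the integral term in the mild form of~(\ref{cell}) is Lipschitz in $w$, for the supremum norm on a time interval of length $T$, with constant $C_2T^{1/4}$. Here $C_2$ depends only on $\lambda$ and $\psi$. Therefore $w^{a,\psi}$ exists, is unique, and depends continuously on $a$ in the supremum norm. In particular $a\mapsto m(a,\psi)$ is continuous. By $L^2$ maximal regularity, $\partial_tw$ and $\partial_y^2w$ are locally square integrable. The Cauchy-Schwarz inequality gives
\begin{equation}\label{Hb}
\|m(a,\psi)\|^2_{L^2(0,1)}\le2\Gamma^2c(\psi),\qquad0\le\mathcal H(a,\theta)\le\tfrac12\Gamma^2\|\theta\|^2_{L^2(0,1)}.
\end{equation}

Identify $\T$ with $[0,1)$. A \emph{pattern} is a map $\xi\mapsto\psi_\xi\in\mathcal P$ that is constant on each interval of a finite partition of $\T$. Let $\mathcal A\subset\LL\times[0,\infty)$ consist of the pairs $(g,c)$ given by
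\begin{equation}\label{pat}
g(\cdot,\xi)=m(x(\xi),\psi_\xi),\qquad c=\int_\T c(\psi_\xi)\,d\xi
\end{equation}
for some pattern. For $\theta\in\LL$ put $\mathbf H(\theta):=\int_\T\mathcal H(x(\xi),\theta(\cdot,\xi))\,d\xi$.

\begin{lem}\label{dual}
For $\theta,g\in\LL$,
\[
\mathbf H(\theta)=\sup_{(g',c)\in\mathcal A}\{(\theta,g')-c\},\qquad
\J_x(u_g)=\sup_{\theta'\in\LL}\{(\theta',g)-\mathbf H(\theta')\}.
\]
The last supremum may be restricted to continuous $\theta'$. Moreover $\J_x$ is a good rate function on $\X$.
\end{lem}
\textbf{Proof.} If $f_1=0,f_2,f_3,\ldots$ belong to $L^1(\T)$, then $\int_\T\sup_jf_j\,d\xi$ is the supremum of $\int_\T f_{j(\xi)}(\xi)\,d\xi$ over step functions $j(\cdot)$. This follows from monotone convergence and the approximation of measurable sets by finite unions of intervals.

The function $\mathcal H$ is a supremum of continuous functions on a separable metric space. By the Lindel\"of property, a single sequence $\psi_1=0,\psi_2,\ldots$ gives this supremum for all $(a,\theta)$. Taking $f_j(\xi)=(\theta(\cdot,\xi),m(x(\xi),\psi_j))-c(\psi_j)$ proves ``$\le$'' in the first formula.

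The functions $\mathcal H(a,\cdot)$ and $\mathbf H$ are convex and, by~(\ref{Hb}), locally bounded. Hence they are continuous. Take a dense sequence $\theta_1=0,\theta_2,\ldots$ in $L^2(0,1)$ and $f_j(\xi)=(\theta_j,g(\cdot,\xi))-\mathcal H(x(\xi),\theta_j)$. This shows that the integrand in $\J_x$ is measurable and proves ``$\le$'' in the second formula. Both reverse inequalities follow from the definitions. Continuity of $\mathbf H$ permits the restriction to continuous $\theta'$.

Thus $g\mapsto\J_x(u_g)$ is weakly lower semicontinuous, and by~(\ref{Hb}) it is at least $\|g\|_2^2/(2\Gamma^2)$. Its level sets are therefore weakly sequentially compact. Since $L^2(\T)$ is compactly embedded in $H^{-1}(\T)$, the Arzel\`a-Ascoli theorem shows that
\begin{equation}\label{ws}
g_n\to g\text{ weakly in }\LL\quad\Longrightarrow\quad u_{g_n}\to u_g\text{ in }\X.
\end{equation}
So the level sets of $\J_x$ are compact.\qed

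Consider a sequence $(\epsilon_n,u_n,\phi_n)$ with $0<\epsilon_n\to0$, $u_n\in C([0,1]\times\T)$ and $(\phi_n)$ bounded in $\LL$. Put $g_n:=\sigma(u_n)\phi_n$ and let $V_n$ solve
\[
\partial_tV_n=\epsilon_n\partial_\xi^2V_n+g_n,\qquad V_n(0)=0.
\]
We call the sequence \emph{admissible} if $\|u_n-x-V_n\|_\infty\to0$. Equivalently, the defects $\Delta^{\epsilon_n}_x(u_n,\phi_n)$ tend to zero uniformly.

Multiplying the equation by $\partial_tV_n$ gives $\|V_n\|_2\le\|\partial_tV_n\|_2\le\|g_n\|_2$. In particular $\epsilon_n\partial_\xi^2V_n\to0$ as distributions, so $\partial_tV_n-g_n\to0$ weakly in $\LL$. By~(\ref{ws}), for an admissible sequence,
\begin{equation}\label{lim}
g_n\to g\text{ weakly in }\LL\quad\Longrightarrow\quad u_n\to u_g\text{ in }\X.
\end{equation}

The next lemma takes the place of Lemma~\ref{defect}.

\begin{lem}\label{adm}
Let $\epsilon_n\to0$ and let $(Q_n,\phi_n)$ be $\epsilon_n$-tilts. Let $\D_n$ be events with $\inf_nQ_n(\D_n)>0$ on which $\frac12\|\phi_n\|_2^2\le r$. Then there are $\omega_n\in\D_n$ such that $(\epsilon_n,X_x^{\epsilon_n}(\omega_n),\phi_n(\omega_n))$ is admissible.
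\end{lem}
\textbf{Proof.} We drop the index $n$. By~(\ref{shift}), $Q$-a.s.,
\[
X_x^\epsilon(t)=S(\epsilon t)x+V(t)+D(t)+\tilde Z(\epsilon t),\qquad t\in[0,1].
\]
Here $V$ is defined as above from $X_x^\epsilon$ and $\phi$, $D$ is the term containing $f$, and $\tilde Z$ is the stochastic convolution of $\sigma(X_x)$ with respect to $\tilde W$. Burkholder's inequality and the standard heat kernel estimates give, for $p\ge2$,
\[
\E_Q|\tilde Z(t,\xi)-\tilde Z(t',\xi')|^p\le C_p\Gamma^p(|t-t'|^{1/4}+|\xi-\xi'|^{1/2})^p.
\]
Kolmogorov's criterion then gives $\E_Q\sup_{t\le\epsilon}\|\tilde Z(t)\|_\infty\le C_1\Gamma\epsilon^{1/5}$, with $C_1$ absolute. So for large $n$ there is a point of $\D_n$ at which this supremum is at most $\epsilon^{1/6}$.

At that point the $L^2$ bound on the heat kernel gives $\|V\|_\infty\le C_2\Gamma\sqrt r\,\epsilon^{-1/4}$. Also
\[
\|D\|_\infty\le\epsilon\lambda\big(1+\|x\|_\infty+\|V\|_\infty+\|D\|_\infty+\epsilon^{1/6}\big).
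\]
Hence $\|D\|_\infty\to0$, and the defect tends to zero uniformly.\qed

We shall compare an admissible sequence with solutions of the cell problem. Given $\ell\ge1$, cut $[0,1)$ into consecutive \emph{blocks} $b=[\xi_b,\xi_b+\ell\sqrt{\epsilon_n})$, starting from $0$, and one shorter leftover interval. Let $\psi_b\in\mathcal P$ be the $\ell$-periodic function with
\[
\psi_b(t,y)=\phi_n(t,\xi_b+\sqrt{\epsilon_n}\,y),\qquad0\le y<\ell.
\]
Thus $\frac12\int_0^1\int_b\phi_n^2=|b|\,c(\psi_b)$. For $\xi\in b$ set $\hat g_n(\cdot,\xi):=m(x(\xi),\psi_b)$. Given $N>0$, we call $b$ \emph{light} if $2c(\psi_b)\le N$.

\begin{pro}\label{block}
Fix an admissible sequence, $N>0$ and $\theta\in C([0,1]\times\T)$. For each $n$ and $\ell$ let $\Sigma_{n,\ell}$ be a union of light blocks. Then
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}\left|\int_0^1\!\!\int_{\Sigma_{n,\ell}}\theta\,(g_n-\hat g_n)\,d\xi\,dt\right|=0.
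\]
\end{pro}

We first deduce the theorem, and prove the proposition at the end of the section.

\medskip
\textbf{Proof of the upper bound in Theorem~\ref{t6}(1).} Let $C\subset\X$ be closed, suppose that $\limsup_{\epsilon\to0}\epsilon\ln\mu^\epsilon_x(C)>-r'$, and let $r>r'$. Lemmas~\ref{tilt}(1) and~\ref{adm} give an admissible sequence with $u_n\in C$ and $\frac12\|\phi_n\|_2^2\le r$. We may assume that $g_n\to g$ weakly. Then $u_g\in C$ by~(\ref{lim}). It suffices to prove that $\J_x(u_g)\le r$.

Let $\theta$ be continuous and take $N:=4\Gamma^2\|\theta\|_\infty^2+1$. We split the integral of $\theta g_n-\frac12\phi_n^2$ into three parts. The integrand is at most $\frac12\Gamma^2\|\theta\|_\infty^2$, so the leftover interval contributes at most $o(1)$. A block that is not light contributes at most
\[
|b|\big(\Gamma\|\theta\|_\infty\sqrt{2c(\psi_b)}-c(\psi_b)\big)\le0.
\]
On the light blocks, Proposition~\ref{block} lets us replace $g_n$ by $\hat g_n$. Since $\mathcal H\ge0$,
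\[
\sum_{b\text{ light}}\int_b\big[(\theta(\cdot,\xi),m(x(\xi),\psi_b))-c(\psi_b)\big]\,d\xi\le\mathbf H(\theta).
\]
Letting $n\to\infty$ and then $\ell\to\infty$ gives $(\theta,g)-r\le\mathbf H(\theta)$. By Lemma~\ref{dual}, $\J_x(u_g)\le r$.\qed

\textbf{Proof of the lower bound in Theorem~\ref{t6}(1).} With balls taken in $\X$, define
\[
\mathcal K(u):=-\lim_{\delta\to0}\liminf_{\epsilon\to0}\epsilon\ln\mu_x^\epsilon(B(u,\delta)),\qquad
\mathcal E:=\{(g,c)\in\LL\times\R:\mathcal K(u_g)\le c\}.
\]
We must show that $\mathcal K\le\J_x$. The function $\mathcal K$ is lower semicontinuous, so $\mathcal E$ is weakly sequentially closed by~(\ref{ws}).

First we show that $\mathcal A\subset\mathcal E$. Let $(g,c)$ be as in~(\ref{pat}), and put $\phi^\epsilon(t,\xi):=\psi_\xi(t,\xi/\sqrt\epsilon)$. Then $\frac12\|\phi^\epsilon\|_2^2\to c$. Consider any admissible sequence with $\phi_n=\phi^{\epsilon_n}$, and an interval $J$ on which the pattern has a constant value $\psi$. Take $N=2c(\psi)+1$ and let $\ell$ run through multiples of a period of $\psi$. Every block $b\subset J$ then has $\psi_b=\psi$. So it is light, and $\hat g_n=g$ on it. These blocks cover $J$ up to a set whose measure tends to zero. Proposition~\ref{block} gives $\int_0^1\int_J\theta(g_n-g)\to0$ for continuous $\theta$. Summing over $J$ shows that $g_n\to g$ weakly, so $u_n\to u_g$ in $\X$.

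By Lemma~\ref{adm}, it follows that $X_x^\epsilon\to u_g$ in probability under the tilts $(Q^\epsilon,\phi^\epsilon)$ of Lemma~\ref{tilt}(2). The inequality in that lemma gives $\mathcal K(u_g)\le c$.

Next, $\mathcal E$ contains the convex hull of $\mathcal A$. Take finitely many patterns, with pairs $(g^i,c^i)$, and weights $p_i\ge0$ of sum one. Divide $\T$ into $n$ equal intervals, divide each of these in the proportions $p_i$, and use the $i$th pattern on the $i$th pieces. The result is a pattern. The indicator of the union of the $i$th pieces converges to $p_i$ weak-$*$ in $L^\infty(\T)$. So the corresponding pairs converge weakly to $\sum_ip_i(g^i,c^i)$.

Thus $\mathcal E$ contains the norm closure of $\mathrm{conv}\,\mathcal A+(\{0\}\times[0,\infty))$. This closure is the epigraph of a proper lower semicontinuous convex function. By Lemma~\ref{dual} the conjugate of that function is $\mathbf H$. By the Fenchel-Moreau theorem and Lemma~\ref{dual} again, the function is $g\mapsto\J_x(u_g)$.\qed

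\textbf{Proof of Theorem~\ref{t6}(2).} Suppose that the principle holds on one of the two spaces, with rate function $\I'$. Its lower bound and the upper bound of part (1), applied to small balls, give $\I'\ge\J_x$. The semimartingale $\int_\T X_x(t,\xi)\,d\xi$ has quadratic variation $\int_0^t\int_\T\sigma(X_x)^2$, which is positive for $t>0$. So Lemma~\ref{tb} applies, with $\mathcal N$ the set of paths whose spatial mean has infinite variation.

Let $\Phi(s,a)$ be the flow of $\dot z=\sigma(z)$. For $j\ge1$ put
\[
\phi^j(t,\xi):=\cos2\pi j\xi,\qquad z_j(t,\xi):=\Phi(t\cos2\pi j\xi,\,x(\xi)).
\]
Every admissible sequence with $\phi_n=\phi^j$ is uniformly bounded and converges uniformly to $z_j$. This is Lemma~\ref{stab} with $E=C(\T)$, $U=\R$, diffusion function $y\mapsto\sigma(y)\cos(2\pi j\,\cdot)$ and control $1$. By Lemmas~\ref{adm} and~\ref{tilt}(2), every $z_j$ belongs to $L_{1/4}$. Hence $(z_j(1))$ is relatively compact in $L^2(\T)$, and so
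\[
\int_\T(z_j(1,\xi)-x(\xi))\,\sigma(x(\xi))\cos2\pi j\xi\,d\xi\to0.
\]
By periodic averaging, however, the limit is
\[
\int_\T\int_0^1\big(\Phi(\cos2\pi s,x(\xi))-x(\xi)\big)\sigma(x(\xi))\cos2\pi s\,ds\,d\xi.
\]
This is positive, because $\Phi(s,a)-a$ has the sign of $s\sigma(a)$.\qed

It remains to prove Proposition~\ref{block}. The difficulty is that the energy of a light block may be concentrated on a small set, where it amplifies errors strongly. The next lemma shows that the amplification is at most $\exp(O(\ell^{2/3}))$, which is outweighed by the exponential decay of the influence of the ends of the block.

\begin{lem}\label{locality}
For $N>0$ and $\ell\ge1$ there are constants $\alpha_N(\ell)$ and $C_{N,\ell}$, with $\alpha_N(\ell)\to0$ as $\ell\to\infty$, with the following property. Let $\psi$, $d$, $\partial_td$ and $\partial_y^2d$ be square integrable on $(0,1)\times(0,\ell)$, let $\eta\ge0$, and suppose that
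\[
\iint\psi^2\le N\ell,\qquad d(0,\cdot)=0,\qquad|\partial_td-\partial_y^2d|\le\lambda|\psi|(|d|+\eta).
\]
Then
\[
\iint\min(d^2,1)\le2\ell^{3/4}+\alpha_N(\ell)\iint d^2+C_{N,\ell}\,\eta^2.
\]
\end{lem}
\textbf{Proof.} In this proof $\|\cdot\|$ is the norm of $L^2(0,\ell)$ at a fixed time. Let $\zeta(y):=\mathrm e^{\min(y,\ell-y)}-1$ and $v:=\zeta d$. Then $v$ vanishes at $0$ and $\ell$, and $(\zeta')^2\le2\zeta^2+2$. Multiplying $\partial_td-\partial_y^2d$ by $\zeta^2d$ and integrating by parts gives
\[
\frac12\frac{d}{dt}\|v\|^2+\|\partial_yv\|^2\le\|\zeta'd\|^2+\lambda\int_0^\ell|\psi|v^2\,dy+\lambda\eta\,\mathrm e^\ell\|\psi\|\,\|v\|.
\]
Since $\|v\|_\infty^2\le\|v\|\,\|\partial_yv\|$, Young's inequality gives
\[
\lambda\int_0^\ell|\psi|v^2\,dy\le\lambda\|\psi\|\,\|v\|^{3/2}\|\partial_yv\|^{1/2}\le\|\partial_yv\|^2+(\lambda\|\psi\|)^{4/3}\|v\|^2.
\]
Therefore
\[
\frac d{dt}\|v\|^2\le\big(5+2(\lambda\|\psi\|)^{4/3}\big)\|v\|^2+4\|d\|^2+\lambda^2\eta^2\mathrm e^{2\ell}\|\psi\|^2.
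\]
By H\"older's inequality $\int_0^1\|\psi\|^{4/3}dt\le(N\ell)^{2/3}$. Gronwall's lemma yields
\[
\sup_{t\le1}\|v(t)\|^2\le\exp\big(5+2\lambda^{4/3}(N\ell)^{2/3}\big)\Big(4\iint d^2+\lambda^2\mathrm e^{2\ell}N\ell\,\eta^2\Big).
\]
Outside a set of $y$ of measure at most $2\ell^{3/4}$ we have $\zeta\ge\exp(\ell^{3/4})-1$. The lemma follows, with
\[
\alpha_N(\ell)=\frac{4\exp(5+2\lambda^{4/3}(N\ell)^{2/3})}{(\exp(\ell^{3/4})-1)^2}.
\]
\qed

\textbf{Proof of Proposition~\ref{block}.} Fix $\ell$. Let $\eta_n$ be $\|u_n-x-V_n\|_\infty$ plus the largest oscillation of $x$ on a block, so that $\eta_n\to0$. Let $b$ be light and $\xi\in b$, and put $a=x(\xi)$ and $w=w^{a,\psi_b}$. Write $\tilde u$ and $\tilde V$ for $u_n$ and $V_n$ evaluated at $(t,\xi_b+\sqrt{\epsilon_n}\,y)$. On $(0,1)\times(0,\ell)$ the function $d:=\tilde V+a-w$ satisfies
\[
d(0,\cdot)=0,\qquad\partial_td-\partial_y^2d=(\sigma(\tilde u)-\sigma(w))\psi_b,\qquad|\tilde u-w|\le|d|+\eta_n.
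\]
So Lemma~\ref{locality} applies. The mild form of~(\ref{cell}) gives $\|w(t)-a\|_{L^2(0,\ell)}\le\Gamma\sqrt{N\ell}$, and hence
\[
\frac1\ell\iint d^2\le\frac2{|b|}\int_0^1\!\!\int_bV_n^2+2\Gamma^2N.
\]
Let $g_{n,b}(t)$ be the average of $g_n(t,\cdot)$ over $b$. With $C_1:=\max(\lambda,2\Gamma)$ we have $|\sigma(\tilde u)-\sigma(w)|\le C_1(\min(|d|,1)+\eta_n)$. By the Cauchy-Schwarz inequality,
\begin{align*}
\|g_{n,b}-\hat g_n(\cdot,\xi)\|_{L^1(0,1)}^2&\le\Big(\frac1\ell\iint|\sigma(\tilde u)-\sigma(w)|\,|\psi_b|\Big)^2\\
&\le2C_1^2N\Big(\frac1\ell\iint\min(d^2,1)+\eta_n^2\Big).
\end{align*}
Integrating over $\xi\in b$, summing, and using Lemma~\ref{locality}, we obtain
\begin{multline}\label{sum}
\limsup_{n\to\infty}\sum_{b\text{ light}}\int_b\|g_{n,b}-\hat g_n(\cdot,\xi)\|^2_{L^1(0,1)}\,d\xi\\
\le4C_1^2N\Big(\ell^{-1/4}+\alpha_N(\ell)\big(\sup_n\|V_n\|_2^2+\Gamma^2N\big)\Big).
\end{multline}
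The right side tends to zero as $\ell\to\infty$.

On the union of the light blocks, $g_n$ and $\hat g_n$ are bounded in $L^2$, the latter by~(\ref{Hb}). So replacing $\theta(t,\xi)$ by $\theta(t,\xi_b)$ on each block changes the integral in the proposition by $o(1)$ as $n\to\infty$. After this replacement $g_n$ may be replaced by $g_{n,b}$. The square of the resulting integral is at most $\|\theta\|_\infty^2$ times the sum in~(\ref{sum}).\qed

\section{Failure of Varadhan's formula}\label{s9}

The control constructed below raises the solution at a sparse set of points and then spreads it by travelling fronts. A similar competition between nucleation and propagation occurs for the Allen-Cahn action~\cite{KORV}, and soliton profiles appear in~\cite{LT,SSM}.

\medskip
\textbf{Proof of Theorem~\ref{t7}.} Let $\Theta(y):=\int_a^y\sigma(w)^{-1}dw$. For $y\ge\frac14$ we have $\Theta(y)\ge k-\ln4\ge k/2$. For $y\ge2$ we have $\Theta(y)\ge(y-1)\mathrm e^k\ge ky/2$. Hence $\Theta(y)^2\ge\frac{k^2}8(y-\frac14)$ for all real $y$. If $\I_x(u)<\infty$, the Cauchy-Schwarz inequality in $t$ gives
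\[
\I_x(u)\ge\frac12\int_\T\Theta(u(1,\xi))^2\,d\xi\ge\frac{k^2}{16}\Big(\int_\T u(1,\xi)\,d\xi-\frac14\Big).
\]
The last expression is continuous and affine on $\X$, so it also lies below the envelope. It is at least $k^2/64$ on $C$.

For the second assertion we find $\psi\in\mathcal P$ with $w^{a,\psi}(1,\cdot)>\frac12$ and $c(\psi)\le1700k$. This suffices. Indeed, the path $u(t,\xi):=\overline{w^{a,\psi}}(t)$ then lies in the interior of $C$ and has $\J_x(u)\le c(\psi)$, so Theorem~\ref{t6}(1) applies.

Put $\kappa:=2\sqrt k$ and define smooth $\kappa$-periodic functions of $y$ by
\[
\rho(y):=\sum_{j\in\mathbb Z}\sech(\kappa(y-j\kappa)),\qquad q:=a(\mathrm e^{\kappa^2t}-1)\rho,\qquad w:=a+\frac q{2(1+q)}.
\]
We have $\mathrm e^{-2k}\le\rho\le2$, $\overline\rho=\pi/\kappa^2$ and $|\rho'|\le\kappa\rho$. From $\sech''=\sech-2\sech^3$ we also get $0\le\kappa^2\rho-\rho''\le2\kappa^2\rho^2$. Hence
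\[
\partial_tq\ge\kappa^2q,\qquad|\partial_yq|\le\kappa q,\qquad0\le\partial_tq-\partial_y^2q\le\kappa^2\rho\,(a+2q).
\]
Clearly $w(0,\cdot)=a$. Also $q(1,\cdot)\ge\mathrm e^{-3k}(\mathrm e^{4k}-1)\ge1/(2a)$, so
\[
w(1,\cdot)=a+\frac12-\frac1{2(1+q(1,\cdot))}>\frac12.
\]
Set $\psi:=(\partial_tw-\partial_y^2w)/\sigma(w)$, so that $w=w^{a,\psi}$. We have
\[
\partial_tw-\partial_y^2w=\frac{\partial_tq-\partial_y^2q}{2(1+q)^2}+\frac{(\partial_yq)^2}{(1+q)^3},\qquad
\sigma(w)\ge\frac w3\ge\frac13\max\Big\{a,\frac q{2(1+q)}\Big\}.
\]
It follows that
\[
0\le\psi\le3\kappa^2\Big(\frac\rho2+2\rho+\frac{2q}{(1+q)^2}\Big)\le8\kappa^2\Big(\rho+\frac q{(1+q)^2}\Big).
\]
Now $\overline{\rho^2}\le2\pi/\kappa^2$, and for each $y$
\[
\int_0^1\frac{q^2}{(1+q)^4}\,dt\le\frac1{\kappa^2}\int_0^1\frac{q\,\partial_tq}{(1+q)^4}\,dt\le\frac1{6\kappa^2}.
\]
Therefore $c(\psi)\le64\kappa^2(2\pi+\frac16)\le1700k$.\qed

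\section{Concluding remarks}

The obstacle to Banach space results described in~\cite{Je} is that the constants in Peszat's exponential estimate depend on $\epsilon$. It does not arise here, because the stochastic convolution only has to be small in probability, in the original time scale. Theorem~\ref{t4} settles the question under (H1) to (H3). Peszat's framework also allows operators $G(y)$ with values in a Hilbert space larger than $E$. Among such equations we have treated only~(\ref{she}), and Theorem~\ref{t6}(2) shows that no general principle in $C([0,1];E)$ is available for them. We have no closed formula for $\Psi$ in general, and we have not determined for which $\sigma$ the Laplacian can be dropped from the cell problem.

\section{Appendix}

We first verify (H3) in the setting of~\cite{Pe}, using the factorization method (see~\cite[Chapters 5 and 7]{DPZ}).

\begin{lem}\label{fact}
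Assume (H2). Let $E$ be continuously embedded in a separable Hilbert space $H$. Suppose that $S$ is the restriction of a strongly continuous semigroup on $H$ with $S(t)H\subset E$ for $t>0$. Suppose that there are $\alpha\in(0,\frac12)$ and $p>1$ such that, for all $R$,
\[
\int_0^1t^{(\alpha-1)p}\|S(t)\|_{L(H,E)}^p\,dt<\infty,\qquad
\int_0^1t^{-2\alpha}\sup_{|y|\le R}\|S(t)G(y)\|^2_{L_2(U,H)}\,dt<\infty.
\]
Then (H3) holds. When $E=H$, the first condition holds automatically for $p$ close to $1$.
\end{lem}
\textbf{Proof.} Let $Y$ be bounded and predictable. By Burkholder's inequality,
\[
Z_\alpha(s):=\int_0^s(s-r)^{-\alpha}S(s-r)G(Y(r))\,dW(r)
\]
has moments of all orders in $H$, bounded in $s$. Its paths therefore lie in $L^{p'}([0,1];H)$, where $p'=p/(p-1)$. The factorization formula states that
\[
Z_Y(t):=\frac{\sin\pi\alpha}\pi\int_0^t(t-s)^{\alpha-1}S(t-s)Z_\alpha(s)\,ds
\]
is a version of the $H$-valued stochastic convolution. Cutting off the kernel continuously near $t-s=0$ gives continuous $E$-valued functions. By H\"older's inequality they converge uniformly to $Z_Y$, so $Z_Y$ is continuous in $E$.

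For fixed $t$, the functionals satisfying~(\ref{conv}) form a subspace of $E^*$. It contains the restrictions of the elements of $H^*$, so it is weak-$*$ dense. If $e_n\to e$ weak-$*$, the left sides of~(\ref{conv}) converge pointwise and the right sides converge weakly in $L^2(\Omega)$. So the subspace is weak-$*$ sequentially closed. Since $E$ is separable, the Krein-\v Smulian theorem shows that it is all of $E^*$.\qed

In the example after Corollary~\ref{c5}, take $H=L^2(\T)$. Then $\|S(t)\|_{L(H,E)}\le C_1t^{-1/4}$ and
\[
\|G(y)\|_{L_2(U,H)}^2=\int_\T\sigma(y(\xi))^2|T^*\delta_\xi|_U^2\,d\xi\le\|\sigma(y)\|_\infty^2\|T\|^2.
\]
So the lemma applies with $\alpha=\frac38$ and $1<p<\frac87$.

\medskip
\textbf{Proof of Lemma~\ref{tilt}.} Part (1) is F\"ollmer's construction~\cite{Fo}, and we follow L\'eonard's proof~\cite{Le}. Let $Q:=P(\,\cdot\,|\D)$. For bounded predictable $U$-valued $k$,
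\[
\E_Q\exp\Big(\int_0^1\langle k,dW\rangle_U-\tfrac12\|k\|_2^2\Big)\le\frac1{P(\D)}.
\]
Jensen's inequality gives $\E_Q\int_0^1\langle k,dW\rangle_U\le r'/\epsilon+\frac12\E_Q\|k\|_2^2$. Optimizing over real multiples of $k$,
\[
\Big|\E_Q\int_0^1\langle k,dW\rangle_U\Big|^2\le\frac{2r'}\epsilon\,\E_Q\|k\|_2^2.
\]
By the Riesz representation theorem there is a predictable $h$, with $\frac12\E_Q\|h\|_2^2\le r'/\epsilon$, such that $\E_Q\int_0^1\langle k,dW\rangle_U=\E_Q\int_0^1\langle k,h\rangle_U\,ds$ for all such $k$.

Take $k=1_{\D'}1_{(s,t]}v$ with $\D'\in\mathcal F_s$ and $v\in U$. This shows that the coordinates of $\tilde W=W-\int_0^\cdot h\,ds$ are continuous $Q$-martingales. Since $Q\ll P$, their covariations are those of $W$. By L\'evy's theorem, $\tilde W$ is a cylindrical Wiener process under $Q$. Finally $\frac12\E_Q\|\phi\|_2^2\le\frac\epsilon2\E_Q\|h\|_2^2\le r'$ and $Q(\D)=1$, so Markov's inequality gives (1).

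For (2), let $h(t):=\epsilon^{-1}\phi(t/\epsilon)$ on $[0,\epsilon]$ and $h:=0$ afterwards. Girsanov's theorem gives a tilt $(Q,\phi)$ with
\[
\frac{dP}{dQ}=\exp\Big(-\int_0^1\langle h,d\tilde W\rangle_U-\frac{\|\phi\|_2^2}{2\epsilon}\Big).
\]
Under $Q$ the stochastic integral is centred with variance $\|\phi\|_2^2/\epsilon$. By Chebyshev's inequality it exceeds $\gamma/\epsilon$ with probability at most $\epsilon\|\phi\|_2^2/\gamma^2$. Integrating $dP/dQ$ over the rest of $\D$ gives (2).\qed

\end{document}
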